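# Golod homomorphisms onto rings whose squared maximal ideal has at most three generators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative Noetherian local ring, or a standard graded $k$-algebra with $\mathfrak m=R_{\ge1}$. Write $\mu$ for the minimal number of generators and $\mathsf P^R_M(t)$ for the Poincaré series of a module $M$. A surjection $P\to R$ is *Golod* if
$$\mathsf P^R_k=\frac{\mathsf P^P_k}{1-t(\mathsf P^P_R-1)}.\tag{1}$$
If $P$ is a complete intersection, Levin showed that $R$ is then *good*: all finitely generated $R$-modules have rational Poincaré series with a common denominator [AKM, 5.18].

### Previous results

Ahangari Maleki and Şega [AS] proved that if $R$ is a **quadratic** standard graded algebra with $\dim R_2\le3$, then $R\otimes_k\bar k$ is a Golod quotient of a complete intersection of codimension **at most 3**. They deduced that such an algebra is absolutely Koszul whenever it is Koszul, and characterized the Koszul ones by their Hilbert series. They also obtained the Golod map, after a flat extension, for local rings with $\mu(\mathfrak m^2)\le 3$ and quadratic associated graded ring.

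Without the quadratic hypothesis, the following results are known.

- Stretched Cohen–Macaulay rings are good [C+].
- Artinian Gorenstein rings with $\mu(\mathfrak m^2)\le2$ are Golod quotients of hypersurfaces (Gupta [G]).
- Gorenstein rings with $\mu(\mathfrak m^2)\le 4$ and $\mathfrak m^4=0$ are good (Gupta and Shekhar [GS]).
- Complete rings of embedding codepth at most 3 are Golod quotients of complete intersections [AKM].

### New results

We remove the quadratic hypothesis from the theorem of [AS] and lower the codimension to its optimal value. No field extension is needed when $k$ is infinite.

An algebra $R$ is a *trivial fiber extension* of $S$ if $S$ is the quotient of $R$ by linear forms lying in the socle.

**Theorem A.** *Let $k$ be infinite and let $R$ be any standard graded $k$-algebra with $\dim R_2\le3$. There is a graded Golod surjection $P\to R$ with $P$ a complete intersection of codimension at most $2$.*

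*If $R$ is Koszul, then $P$ can be taken to be a polynomial ring or a quadric hypersurface, unless $R$ is a trivial fiber extension of a complete intersection of three quadrics in three variables.*

For local rings, one type of quadratic part is exceptional. Call $R$ *planar* if $\mu(\mathfrak m^2)=3$ and $\dim_k\mathfrak m/(\mathfrak m^3:\mathfrak m)=2$. This means that, through degree two, $\operatorname{gr}R$ agrees with a trivial fiber extension of $k[x,y]$.

**Theorem B.** *Let $R$ be a local ring with infinite residue field and $\mu(\mathfrak m^2)\le3$. If $R$ is planar, assume*
$$(\mathfrak m^3:\mathfrak m)=\operatorname{soc}R+\mathfrak m^2.\tag{$*$}$$
*Then there is a Golod surjection $P\to\widehat R$ with $P$ a complete intersection of codimension at most $2$. If $\mu(\mathfrak m^2)\le2$, codimension at most $1$ suffices.*

There is no restriction on dimension, depth or characteristic. Condition $(*)$ is automatic if $R$ is graded or $\mathfrak m^3=0$. It also holds for planar rings with $\operatorname{gr}R$ quadratic (Remark 7.2). So Theorem B contains the local theorem of [AS], and it removes the Artinian and Gorenstein hypotheses from the result of [G] quoted above.

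**Theorem C.** *The bound $2$ in Theorems A and B is optimal. Condition $(*)$ cannot be dropped: over every field there is a local algebra of length $24$ with $\mu(\mathfrak m^2)=3$ that is not a Golod quotient of any complete intersection.*

**Corollary D.** *Over any residue field, a local ring satisfying the other hypotheses of Theorem B is good. Every Cohen–Macaulay local ring of multiplicity at most $\operatorname{codim}R+4$ is good.*

Roos [R] showed that $k[x,y,z,w]/\big((x,y)^2+(z,w)^2\big)$ is not good. It has $\mu(\mathfrak m^2)=4$ and multiplicity $\operatorname{codim}R+5$, so both numerical bounds are sharp.

### Method

As in [AS], we work with Tate complexes. We adjoin variables for all the relations at once, study the homology as a module over a Clifford algebra, and choose $P$ generically at the end. The Clifford algebra goes back to Sjödin [S]. The use of derivations in injectivity arguments goes back to Gulliksen; see also [G]. The case analysis of [AS] is not used.

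## 2. Tate complexes

In Sections 2–6, $k$ is infinite and $R$ is complete local or standard graded. In the graded case all choices are homogeneous. Write $R=Q/I$ with $(Q,\mathfrak q)$ regular and $I\subseteq\mathfrak q^2$. Put
$$V=\mathfrak m/\mathfrak m^2,\qquad e=\dim V,\qquad r=\mu(\mathfrak m^2).$$
We use the same letter for an element of $R$ and a lift to $Q$.

Let the $x_i$ minimally generate $\mathfrak q$. Let $f=(f_s)$ be part of a minimal generating set of $I$, and write $f_s=\sum c_{sij}x_ix_j$. The Tate complex is
$$D(f)=R\langle X_i,T_s\rangle,\qquad \partial X_i=x_i,\qquad \partial T_s=\sum c_{sij}x_iX_j.$$
Here the $X_i$ are exterior variables of degree 1 and the $T_s$ are divided power variables of degree 2. Let $\chi_s$ be the chain map that lowers the divided power exponent of $T_s$ by one.

We use the following standard facts [Av, §6].

- Up to an isomorphism respecting the $\chi_s$, the complex $D(f)$ depends only on the classes of the $f_s$ in $I/\mathfrak qI$. An invertible linear change of the $f_s$ induces the dual change of the $\chi_s$.
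- Adjoining further variables extends $D(f)$ to a minimal free resolution $F$ of $k$. If $f$ generates $I$, then $H_1(D(f))=0$ and the further variables have degree at least 3.
- If $f$ is a regular sequence, then $H(N\otimes D(f))=\operatorname{Tor}^{Q/(f)}(N,k)$.

The inclusion $D(f)\subseteq F$ induces maps
$$\eta_N:H(N\otimes D(f))\to\operatorname{Tor}^R(N,k).$$
These are injective when $\mathfrak mN=0$. Call the sequence $f$ *Golod* if $\eta_{\mathfrak m}$ is injective.

Levin's criterion ([L]; see [G, §2]) says that a surjection $P\to R$ is Golod if and only if $\operatorname{Tor}^P(N,k)\to\operatorname{Tor}^R(N,k)$ is injective for $N=k$ and $N=\mathfrak m$. Thus **a regular Golod sequence $f$ gives a Golod map $Q/(f)\to R$.**

An *operator* is an $R$-linear chain endomorphism of $D(f)$, of any degree.

**Lemma 2.1.** *The kernel of $\eta_N$ is stable under all operators.*

*Proof.* Let $\theta$ be an operator and $\varepsilon:F\to k$ the augmentation. The functional $\varepsilon\theta$ extends to $F$, since $D(f)$ is a graded direct summand of $F$. By minimality the extension is a cocycle, so it lifts to a chain endomorphism $\theta'$ of $F$. The maps $\theta,\theta':D(f)\to F$ agree after applying $\varepsilon$, so they are homotopic. ∎

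For finitely generated $N$, let $E_f(N)$ be the graded $k$-dual of $H(N\otimes D(f))$. It is a module over the polynomial ring $k[\chi]$ on the $\chi_s$. If $f'$ is obtained by omitting $f_s$, there is an exact sequence
$$0\to D(f')\to D(f)\xrightarrow{\chi_s}D(f)\to0.\tag{2}$$
Hence $E_f(N)/\chi_sE_f(N)$ embeds in $E_{f'}(N)$. By induction, $E_f(N)$ is finitely generated over $k[\chi]$.

When $f$ generates $I$, we write $D$ and $E(N)$. For such $f$, define
$$g(R)=\begin{cases}\operatorname{pd}_{k[\chi]}E(\mathfrak m)&\text{if $f$ is Golod},\\ \infty&\text{otherwise,}\end{cases}$$
with $g(k)=0$.

**Lemma 2.2.** *A subsequence $f'$ of $f$ is Golod if and only if $f$ is Golod and the $\chi_s$ with $f_s\notin f'$ form a regular sequence on $E_f(\mathfrak m)$. In that case the quotient by this sequence is $E_{f'}(\mathfrak m)$.*

*Proof.* By induction we may assume that just one element $f_s$ is omitted. By (2), $\chi_s$ is regular on $E_f(\mathfrak m)$ exactly when $H(\mathfrak mD(f'))\to H(\mathfrak mD(f))$ is injective, and the quotient is then $E_{f'}(\mathfrak m)$.

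It remains to show that $f$ is Golod when $f'$ is. Otherwise, choose a nonzero $h\in\ker\eta_{\mathfrak m}$ of least degree. Lemma 2.1 gives $\chi_sh=0$. So $h$ comes from $H(\mathfrak mD(f'))$, and therefore $h=0$, a contradiction. ∎

Together with the Auslander–Buchsbaum formula, this has two consequences.

**(G1)** If there is a Golod sequence of length $c$, then $g(R)\le c$.

**(G2)** If $f'$ is Golod, then $g(R)$ general linear combinations of its members form a Golod sequence. In the graded case we apply this only when $f'$ consists of quadrics.

**Lemma 2.3.** *Suppose $f$ generates $I$. If $E(\mathfrak m)$ is generated in degrees at most $3$ under the transposes of the operators, then $f$ is Golod.*

*Proof.* By Lemma 2.1, the annihilator of $\ker\eta_{\mathfrak m}$ in $E(\mathfrak m)$ is stable under the transposed operators. So it suffices to show that $\eta_{\mathfrak m}$ is injective in degrees at most 3.

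Let $u\in\mathfrak mF_j$, with $j\le4$ and $\partial u\in D$. We change $u$ by boundaries of $F$ until it lies in $\mathfrak mD$.

Consider a term $aZ$ of $u$, where $Z$ is a new variable of degree $j\ge3$ and $a\in\mathfrak m$. Write $a=\partial U$ with $U\in D_1$. Modulo $\partial(UZ)$ this term equals $U\partial Z\in\mathfrak mD_1F_{j-1}$. So we can remove all such terms, which settles the case $j\le3$.

For $j=4$ we are left with $u=u_0+\sum U_iY_i$. Here $u_0\in\mathfrak mD_4$, $U_i\in D_1$, and the $Y_i$ are the variables of degree 3. Since $\partial u\in D$, each $U_i$ is a cycle, so $U_i=\partial U_i'$ with $U_i'\in D_2$. Modulo a boundary, $U_iY_i$ equals $-U_i'\partial Y_i\in\mathfrak mD_4$. ∎

## 3. Removing linear ideals

Let $f$ generate $I$. Let $\iota_i$ denote the contraction $\partial/\partial X_i$, and set
$$\gamma_i=\iota_i+\sum_{s,j}c_{sij}X_j\chi_s,\qquad \xi_i=\iota_i-\sum_{s,j}c_{sji}X_j\chi_s .$$
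Then $\partial=\sum x_i\gamma_i$ and $\xi_i\gamma_j+\gamma_j\xi_i=0$, so each $\xi_i$ is an operator. Moreover,
$$\gamma_i^2=\sum_s c_{sii}\chi_s,\qquad \gamma_i\gamma_j+\gamma_j\gamma_i=\sum_s(c_{sij}+c_{sji})\chi_s.\tag{3}$$

Let $C$ be the algebra of endomorphisms of $k\otimes D$ generated by the $\gamma_i$ and $\chi_s$. Give these generators degrees 1 and 2. By (3), the ordered squarefree monomials in the $\gamma_i$ span $C$ over $k[\chi]$. Under $c\mapsto\varepsilon c$, each goes to the corresponding monomial in the $\iota_i$, plus terms with fewer contractions. Hence they form a $k[\chi]$-basis, and $C\cong E(k)$.

Under this identification, the transpose of $\gamma_i$ is right multiplication by $\gamma_i$. The transpose of $\xi_i$ is, up to sign, left multiplication by $\gamma_i$. All matrices below act on row vectors by right multiplication.

Let $J\subseteq\mathfrak m$ be an ideal with $\mathfrak m^2J=0$. The connecting map of $0\to\mathfrak mJ\to J\to J/\mathfrak mJ\to0$ has transpose
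$$\Phi_J:C\otimes(\mathfrak mJ)^*\to C\otimes(J/\mathfrak mJ)^*,$$
whose $(\varphi,w)$ entry is $\sum_i\varphi(x_iw)\gamma_i$.

Call $J$ *linear* if $\Phi_J$ is injective. Equivalently, $H(J\otimes D)\to H(J/\mathfrak mJ\otimes D)$ is injective, so the notion does not depend on our choices. For linear $J$, the module $E(J)=\operatorname{coker}\Phi_J$ has projective dimension at most 1 over $k[\chi]$. Ideals contained in the socle are linear.

**Proposition 3.1.** *Let $J=(w_1,\dots,w_d)$ be a linear ideal, where the $w_i$ are part of a minimal generating set of $\mathfrak m$. Then $g(R)\le\max\{1,g(R/J)\}$.*

*Proof.* Put $S=R/J$ and $N=\mathfrak m/J$, and assume $g(S)<\infty$. Take the $w$'s to be the $x_i$ with $i$ in an index set $\Omega$.

Choose $f=(f',f'')$ so that $f'$ maps to a minimal generating set of the ideal of $S$ in $Q/(w)$, and $f''\subseteq(w)\cap\mathfrak q^2=(w)\mathfrak q$. We can arrange that $c_{sij}=0$ whenever $i\notin\Omega$ and either $j\in\Omega$ or $f_s\in f''$. Let $D_S$ be the Tate complex of $f'$ over $S$. Then
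$$H(N\otimes D)=H(N\otimes_SD_S)\otimes_kk\langle X_\Omega,T''\rangle,\tag{4}$$
because the variables $X_\Omega,T''$ have zero differential modulo $J$ and do not occur in the other differentials modulo $J$.

We claim that $\eta_N$ is injective over $R$. Otherwise take a nonzero $h$ of least degree in its kernel. By Lemma 2.1, every $\chi_s$ and $\xi_i$ kills $h$. For $i\in\Omega$ we have
$$\xi_i=\iota_i-\sum_{s,\ j\in\Omega}c_{sji}X_j\chi_s,$$
and $\iota_i$, $X_j$ and $\chi_s$ are all chain maps of $N\otimes D$. Hence $\iota_ih=0$ as well. Thus $h\in H(N\otimes_SD_S)\otimes1$. The projection $D\to D_S$ is compatible with $\operatorname{Tor}^R(N,k)\to\operatorname{Tor}^S(N,k)$, and $\eta_N$ is injective over $S$. So $h=0$, which proves the claim.

Since $J$ is linear and $J/\mathfrak mJ\subseteq V$, the composite
$$H(JD)\to H(\mathfrak mD)\to H(V\otimes D)$$
is injective. By the claim, a class in $\ker\eta_{\mathfrak m}$ comes from $H(JD)$. Its image in $H(V\otimes D)$ is zero because $\eta_V$ is injective. So the class is zero, and $f$ is Golod.

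We also obtain an exact sequence
$$0\to E(N)\to E(\mathfrak m)\to\operatorname{coker}\Phi_J\to0.\tag{5}$$
By (4), $E(N)$ is a finite direct sum of shifts of $E_S(N)\otimes_k k[\chi'']$, where $E_S$ is formed over $S$. The bound follows. ∎

Call $R$ *reducible* if it has an ideal as in Proposition 3.1 with $d\ge1$, and *irreducible* otherwise.

## 4. Rings with $\mathfrak m^2=x\mathfrak m$

Assume $\mathfrak m\ne0$ and $\mathfrak m^2=x\mathfrak m$. We may take $x\notin\mathfrak m^2$. Extend $x=x_0$ to minimal generators $x_0,\dots,x_n$ of $\mathfrak m$. Put
$$A=(0:x),\qquad A'=A\cap\mathfrak m^2,\qquad W=(A+\mathfrak m^2)/\mathfrak m^2 .$$
Then $\mathfrak m^2A=0$. Since $\mathfrak m^3=x\mathfrak m^2$, the space $W$ is the kernel of $x:V\to\mathfrak m^2/\mathfrak m^3$. It has dimension $d=e-r$. Let $w_1,\dots,w_d\in A$ lift a basis of $W$.

The difference $r-\operatorname{length}A'$ is the multiplicity $e(x;\mathfrak m^2)$. Hence
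$$\operatorname{length}A'\le r,\quad\text{with equality if and only if $R$ is Artinian.}\tag{6}$$

Choose an ideal $\mathfrak c$ with $\mathfrak m^2\subseteq\mathfrak c\subseteq\mathfrak m$ and $V=W\oplus\mathfrak c/\mathfrak m^2$. Choose $p_{ij}=p_{ji}\in\mathfrak c$ with $x_ix_j=xp_{ij}$, and set
$$a_{ijl}=x_lp_{ij}-x_ip_{jl}\in A'.$$
These elements satisfy
$$a_{iji}=0,\qquad a_{ijl}=-a_{lji},\qquad a_{ijl}+a_{jli}+a_{lij}=0.\tag{7}$$

The ideal $I$ is generated by the elements $f_{ij}=x_ix_j-p_{ij}x$ for $1\le i\le j\le n$, together with the products $bx$ for $b$ lifting elements of $A$. The $f_{ij}$ and $w_ix$ have linearly independent quadratic initial forms. We can therefore complete them to a minimal generating set using products $bx$ with $b\in A'$. Take
$$\partial T_{ij}=x_iX_j-p_{ij}X_0,\qquad \partial T_b=bX_0.$$

Write $D=G\oplus X_0G$, where $G$ is the subalgebra on all variables except $X_0$. For $1\le i\le n$, now write $\gamma_i=\iota_i+\sum_{j\ge i}X_j\chi_{ij}$, omitting the terms that involve $X_0$. Then
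$$\gamma_i^2=\chi_{ii},\qquad\gamma_i\gamma_j+\gamma_j\gamma_i=\chi_{ij}\quad(i<j),$$
and $\partial=x\iota_0+\partial'+X_0\theta$, where
$$\partial'=\sum_{i\ge1}x_i\gamma_i,\qquad \theta=\sum_b b\chi_b-\sum_{j,l\ge1}p_{jl}\gamma_l\gamma_j .$$

Let $C'$ be the algebra of endomorphisms of $k\otimes G$ generated by $\gamma_1,\dots,\gamma_n$ and all the $\chi$'s. As in Section 3, $C'$ is the graded dual of $k\otimes G$. The operators $\xi_1,\dots,\xi_n$ do not involve $X_0$, and they give its left module structure up to sign. By (3), we can also regard $C'$ as a subalgebra of $C$, with $C=C'\oplus\gamma_0C'$.

For an ideal $J\subseteq A$, let $E'(J)$ be the graded dual of $H(J\otimes G,\partial')$. The entries of $\Phi_J$ lie in $L=\langle\gamma_1,\dots,\gamma_n\rangle_k$. So $J$ is linear exactly when $\Phi_J$ is injective over $C'$. In that case $E'(J)$ is its cokernel over $C'$.

**Proposition 4.1.** *Let $B=A'$ or $B=A$. There is a map*
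$$\Delta:E'(B)\to C'\otimes(V\oplus A/B)^*$$
*that is the transpose of the map given, for $u\in G$, by*
$$x_i\otimes u\mapsto\Big(\sum_{j,l\ge1}a_{ijl}\gamma_l\gamma_j+\sum_bx_ib\chi_b\Big)u,\qquad w\otimes u\mapsto-\sum_{j\ge1}x_jw\gamma_ju .\tag{8}$$
*It fits into an exact sequence*
$$0\to\operatorname{coker}\Delta\to E(\mathfrak m)\to\ker\Delta\to0.\tag{9}$$
*Suppose that $\ker\Delta$ is generated over $C'$ in degrees at most $2$, and that $\ker\Delta$ and $\operatorname{coker}\Delta$ have projective dimension at most $c$ over $k[\chi]$. Then $g(R)\le c$.*

*Proof.* Consider the subcomplexes
$$BX_0G\ \subseteq\ Z=\mathfrak m^2G\oplus(\mathfrak c+B)X_0G\ \subseteq\ \mathfrak mD .$$
Multiplication by $x$ is an isomorphism $(\mathfrak c+B)/B\to\mathfrak m^2$. Filtering by degree in $G$ therefore shows that $Z/BX_0G$ is acyclic. The quotient
$$\mathfrak mD/Z=(V\otimes G)\oplus(A/B\otimes X_0G)$$
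has zero differential.

To compute the connecting map, lift $x_i\otimes u$ to $x_iu-X_0\sum_{j\ge1}p_{ij}\gamma_ju$. Its boundary is
$$X_0\Big(x_i\theta+\sum_{j,l\ge1}x_lp_{ij}\gamma_l\gamma_j\Big)u.$$
For $w\in A$, the boundary of $wX_0u$ is $-wX_0\partial'u$. This gives (8), and dualizing the long exact sequence gives (9).

All these complexes are stable under $\xi_1,\dots,\xi_n$ and the $\chi$'s. Inside $E(\mathfrak m)$, the module $\operatorname{coker}\Delta$ is generated in degrees 0 and 1. Degree $j$ in $E'(B)$ corresponds to degree $j+1$ in $E(\mathfrak m)$. Lemma 2.3 and (9) now give the last assertion. ∎

## 5. Three matrix lemmas

The algebra $C'$ has a $k$-basis consisting of the products of $\gamma_1^{m_1}\cdots\gamma_n^{m_n}$ with monomials in the $\chi_{ij}$ $(i<j)$ and the $\chi_b$. Filtering by $\sum m_i$ gives a skew polynomial ring as associated graded ring. Hence $C'$ is a domain.

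For $\ell=\sum\lambda_i\gamma_i\in L$ we have $\ell^2=\sum_{i\le j}\lambda_i\lambda_j\chi_{ij}$. So two independent elements of $L$ have coprime squares in $k[\chi]$. Also, the $n^2$ products $\gamma_l\gamma_j$ are linearly independent.

When $d\ge1$, write $\zeta=\chi_{w_1}$.

**Lemma 5.1.** *Suppose a matrix $\Phi$ over $C'$ has blocks of columns $\gamma_1M_1+N_1$ and $\zeta M_2+N_2$, either of which may be empty. Assume that:*

- *$M_1,M_2$ are scalar matrices and $(M_1\,|\,M_2)$ has independent rows;*
- *the entries of $N_1$ are linear combinations of $\gamma_2,\dots,\gamma_n$;*
- *the entries of $N_2$ are linear combinations of the $\gamma_l\gamma_j$ and the $\chi_b\neq\zeta$.*

*Then $\Phi$ is injective. In particular, an ideal $J\subseteq A$ with $\mathfrak mJ=zJ$ for some $z\in\mathfrak m$ is linear.*

*Proof.* Filter $C'$ using the basis above, giving $\gamma_1$ weight 1, $\zeta$ weight 3, and the other generators weight 0. The associated graded ring is again a skew polynomial ring. Suppose $c\Phi=0$ with $c\ne0$, and let $\bar c$ be its part of top weight. Then $\bar c\gamma_1M_1=0$ and $\bar c\zeta M_2=0$. Hence $\bar c(M_1\,|\,M_2)=0$, a contradiction.

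For the last assertion, assume $\mathfrak mJ\ne0$. Then $z\notin(x)$, so we can take $x_1=z$ and apply the first part to $\Phi_J$. ∎

Put $L_2=\langle\gamma_1,\gamma_2\rangle_k$, and for $\ell\in L_2$ put
$$\rho(\ell)=(\gamma_2\ell,\,-\gamma_1\ell).$$
Since $\gamma_1^2$ and $\gamma_2^2$ are central, a check on basis elements gives
$$\ell\ell'\ell''=\ell''\ell'\ell\qquad(\ell,\ell',\ell''\in L_2).\tag{10}$$
In particular $\ell\rho(\ell')=\ell'\rho(\ell)$.

**Lemma 5.2.** *The module of left relations between $\rho(\gamma_1)$ and $\rho(\gamma_2)$ is free on $(\gamma_2,-\gamma_1)$.*

*Proof.* This pair is a relation by (10). Any relation $(c_1,c_2)$ satisfies $c_1\chi_{11}+c_2\gamma_1\gamma_2=0$. Multiplying on the right by $\gamma_2$ gives $c_1\gamma_2\chi_{11}=-c_2\gamma_1\chi_{22}$. Since $C'$ is free over $k[\chi]$, there is $c$ with $c_1\gamma_2=c\chi_{22}$ and $c_2\gamma_1=-c\chi_{11}$. Thus $(c_1,c_2)=c(\gamma_2,-\gamma_1)$. ∎

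Now let $n=3$ and $d\ge1$. Call a row *admissible* if it has the form $\big(\sum_{j,l}\alpha_{ijl}\gamma_l\gamma_j\big)_{i=1,2,3}$, with scalars $\alpha_{ijl}$ satisfying the identities (7). Admissible rows form a $k$-vector space.

If the third entry of an admissible row is zero, then all $\alpha_{3jl}$ vanish. By (7), so does every $\alpha_{ijl}$ having an index equal to 3. The row is therefore $(\rho(\ell),0)$ for some $\ell\in L_2$.

**Lemma 5.3.** *Let $\Psi=\operatorname{diag}(\zeta,\zeta,0)+(q_{hi})$, where $(q_{hi})$ is a $3\times3$ matrix with admissible rows $q_1,q_2,q_3$. Then $\ker\Psi$ is zero or is free on one generator of degree at most $2$.*

*Proof.* Suppose $0\ne(c_1,c_2,c_3)\in\ker\Psi$. The first two columns give
$$\zeta c_i=-\sum_hc_hq_{hi}\qquad(i=1,2).\tag{11}$$
If $q_3=0$, comparing degrees in $\zeta$ gives $c_1=c_2=0$. The kernel is then free on $(0,0,1)$.

Assume $q_3\ne0$. By (11), $c_3\neq0$, and $c_1,c_2$ have smaller $\zeta$-degree than $c_3$. Let $c_3$ have $\zeta$-degree $m$ and leading coefficient $u$. We have $m\ge1$, since otherwise $c_1=c_2=0$ and $c_3q_3=0$.

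*Step 1: the third column.* Its coefficient of $\zeta^m$ gives $uq_{33}=0$. So $q_3=(\rho(\ell),0)$ with $0\ne\ell\in L_2$. By (11), the coefficient of $\zeta^{m-1}$ in $(c_1,c_2)$ is $-u\rho(\ell)$. The coefficient of $\zeta^{m-1}$ in the third column now gives
$$\gamma_2\ell\,q_{13}=\gamma_1\ell\,q_{23}.$$

Let $\tau:L_2\to C'$ be the linear map with $\tau(\gamma_h)=q_{h3}$. The expression $y'\ell\,\tau(y)-y\ell\,\tau(y')$ is alternating in $y,y'\in L_2$ and vanishes at $(\gamma_1,\gamma_2)$. So it vanishes identically.

Extend $\ell$ to a basis $\ell,\ell'$ of $L_2$. Then $\ell'\ell\,\tau(\ell)=\ell^2\tau(\ell')$, and left multiplication by $\ell'$ gives
$$\ell'^2\cdot\ell\tau(\ell)=\ell^2\cdot\ell'\tau(\ell').$$
By coprimality there is $v$ with $\ell\tau(\ell)=\ell^2v$ and $\ell'\tau(\ell')=\ell'^2v$. It has degree 1, so $v=\sum v_j\gamma_j\in L$. Cancelling, we get $q_{h3}=\gamma_hv$ for $h=1,2$.

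*Step 2: a relation of degree two.* Define a symmetric scalar matrix by $\omega_{3j}=\omega_{j3}=v_j$, with all other entries zero. Put
$$\omega_i=\sum_j\omega_{ij}\gamma_j,\qquad \omega=\sum_{j,l}\omega_{jl}\gamma_l\gamma_j.$$
The element $\omega$ is central. For $h=1,2$, the row $(\gamma_h\omega_i-\delta_{hi}\omega)_i$ is admissible, with $\alpha_{ijl}=\delta_{hl}\omega_{ij}-\delta_{hi}\omega_{jl}$. Its third entry is $q_{h3}$. Hence there are $\ell_1,\ell_2\in L_2$ such that the first two rows of $\Psi$ are
$$\Psi_h=(\zeta-\omega)\mathbf e_h+\gamma_h(\omega_1,\omega_2,\omega_3)+(\rho(\ell_h),0),$$
where $\mathbf e_h$ is the $h$-th unit row. By (10),
$$\gamma_2\ell\,\Psi_1-\gamma_1\ell\,\Psi_2=(\zeta-\omega+\gamma_2\ell_1-\gamma_1\ell_2)\Psi_3 .$$

This gives $\kappa\in\ker\Psi$ of degree 2 whose third coordinate is monic of degree 1 in $\zeta$. Modulo $C'\kappa$, any element of the kernel has third coordinate not involving $\zeta$. We saw above that such an element is zero. So $\ker\Psi=C'\kappa$. ∎

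## 6. Irreducible rings with $\mathfrak m^2=x\mathfrak m$

**Proposition 6.1.** *Suppose $R\ne k$ is irreducible, $\mathfrak m^2=x\mathfrak m$ and $r\le3$. Then $g(R)\le2$, and $g(R)\le1$ if $r\le2$.*

*Proof.* By (6), $A'$ has length at most 3.

**Case 1: $W=0$ and $\dim\mathfrak mA\le1$.** Here $A=A'$ and $n=r-1\le2$. The ideal $A$ is linear by Lemma 5.1. Take $B=A$ and $p_{0j}=x_j$, so that $a_{0jl}=0$.

The map $\Delta$ on $E'(A)=\operatorname{coker}\Phi_A$ is induced by a map
$$\widetilde\Delta:C'\otimes(A/\mathfrak mA)^*\to C'\otimes V^*,$$
obtained by reading (8) modulo $\mathfrak mA$. By (7), $\widetilde\Delta=0$ if $n\le1$. If $n=2$, the row indexed by $\varphi$ is $(0,\rho(\beta\varphi))$, where
$$\beta:(A/\mathfrak mA)^*\to L_2,\qquad\beta\varphi=\sum_j\varphi(a_{1j2})\gamma_j .$$

By Lemma 5.2, and because $C'$ is a domain, $\ker\widetilde\Delta$ is free on generators of degree at most 1. So $\ker\Delta=\ker\widetilde\Delta/\operatorname{im}\Phi_A$ is generated in those degrees and has projective dimension at most 1. The module $\operatorname{coker}\Delta$ has projective dimension at most 2. Proposition 4.1 gives $g(R)\le2$.

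Unless $n=2$ and $\beta$ is onto, the image of $\widetilde\Delta$ is free, and then $g(R)\le1$.

**Case 2: $W=0$ and $\dim\mathfrak mA\ge2$.** Now $A=(b)$ is cyclic of length 3. By (6), $e=r=3$ and $R$ is Artinian. Since $R/(x)$ also has length 3, we have $(0:b)=(x)$.

The socle contains $\mathfrak mA$, so $R$ is not a complete intersection. Hence the four generators $f_{11},f_{12},f_{22},bx$ of $I$ are minimal. We show that the one-term sequence $(bx)$ is Golod.

The periodic complex $R\langle X_0,T_b\rangle$ resolves $R/(x)$. So the projection $\pi$ from $D(bx)$ to the Koszul complex of $R/(x)$ is a quasi-isomorphism. Let $z$ be a cycle representing a class in $\ker\eta_{\mathfrak m}$. Since $\eta_V$ is injective, $z\in\mathfrak m^2D(bx)$. Hence $\pi(z)=0$, and $z=\partial u$ with $u\in D(bx)$.

Also $z=\partial u'$ with $u'\in\mathfrak mF$. The cycle $u-u'$ has positive degree, so it lies in $\mathfrak mF$. Thus $u\in\mathfrak mD(bx)$, and the class of $z$ is zero. By (G1), $g(R)\le1$.

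In the remaining cases $W\ne0$. Put $J=(w_1,\dots,w_d)$, $\sigma=\mathfrak mJ\subseteq A'$ and $w=w_1$. Irreducibility and Lemma 5.1 give $\dim\mathfrak mw\ge2$.

**Case 3: $W\neq 0$ and $\sigma=A'$.** The subspace $\mathfrak mw$ has codimension at most 1 in $\sigma$. So we can choose $x_1$ with $\sigma=\mathfrak mw+x_1J$. Take $B=A'$. This is a $k$-vector space, so $E'(B)=C'\otimes B^*$.

By (8), Lemma 5.1 applies to $\Delta$, with $M_1=(-\varphi(x_1w_i))_{\varphi,i}$ and $M_2=(\varphi(x_iw))_{\varphi,i}$. Hence $\Delta$ is injective and $g(R)\le1$.

From now on suppose $\sigma\ne A'$. Then $r=3$, $\sigma=\mathfrak mw$ has dimension 2, and $A'=\sigma+Ry$ with $\mathfrak my\subseteq\sigma$. We need the following observation.

> For each $u\in A$, either $zw,zu$ span $\sigma$ for some $z\in\mathfrak m$, or $u-\lambda w\in\operatorname{soc}R$ for some $\lambda\in R$.

Indeed, the coordinates of $zw$ and $zu$ are pairs of linear forms $(l_1,l_2)$ and $(l_1',l_2')$ on $V$, with $l_1,l_2$ independent. If $l_1l_2'-l_2l_1'=0$, unique factorization makes the second pair a scalar multiple of the first.

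For $u=w_2$, either alternative would make $R$ reducible. Hence $d=1$, $e=4$ and $A=(w,y)$. For $u=y$, the second alternative gives $\mathfrak my=0$. In the local case this is because irreducibility forces $\lambda\in\mathfrak m$; in the graded case it holds for degree reasons. Two cases remain.

**Case 4: $zA=\sigma$ for some $z\in\mathfrak m$.** Take $B=A$. The matrix $\Phi_A$ is $2\times2$, and it is injective by Lemma 5.1. So $E'(A)$ is a torsion $k[\chi]$-module of projective dimension at most 1, generated over $C'$ in degree 0. The target of $\Delta$ is free, so $\Delta=0$. Thus $g(R)\le1$.

**Case 5: $\mathfrak my=0$.** Take $B=A'$, which is a $k$-vector space. Choose the $x_i$ so that $x_3w=0$. Then $x_1w,x_2w,y$ is a basis of $B$. Denote the columns of $\Delta$ by $\Delta_0,\dots,\Delta_3,\Delta_w$.

For $u\in G$, the elements $\partial(X_0u)$ and $\partial u$ are cycles of $\mathfrak mD$. The connecting map therefore kills their images in $\mathfrak mD/Z$. This gives
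$$\Delta_0=\Delta_w\ell\ \text{ for some }\ell\in L,\qquad \sum_{i=1}^3\Delta_i\gamma_i+\Delta_w\zeta=0 .$$
Consequently $\ker\Delta$ is the kernel of $(\Delta_1\,|\,\Delta_2\,|\,\Delta_3)$. By (7) and (8), this matrix has the form considered in Lemma 5.3. So $\ker\Delta$ is free and generated in degree at most 2, and $\operatorname{coker}\Delta$ has projective dimension at most 2. Thus $g(R)\le2$.

The value 2 can occur only in Case 5, or in Case 1 with $n=2$ and $\beta$ onto. Both have $r=3$. ∎

## 7. Proofs of Theorems A and B and Corollary D

**Lemma 7.1.** *If $k$ is infinite and $r\le3$, then one of the following holds:*

1. *$\mathfrak m^2=x\mathfrak m$ for some $x\in\mathfrak m$;*
2. *$R$ is planar;*
3. *$\operatorname{char}k=2$, $r=3$, $v^2\in\mathfrak m^3$ for every $v\in\mathfrak m$, and $\dim\mathfrak m/(\mathfrak m^3:\mathfrak m)=3$.*

*Proof.* Work with the product $V\times V\to\mathfrak m^2/\mathfrak m^3$, and assume that the first alternative fails. By Nakayama's lemma, multiplication by any element of $V$ has rank less than $r$.

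Choose $x\in V$ of maximal rank, with $x^2\ne0$ if some square is nonzero. Let $K$ be the kernel of multiplication by $x$. Then $KV\subseteq xV$: if $w\in K$ and $vw\notin xV$, a general $x+\lambda v$ would have larger rank. The same inclusion holds for every element of maximal rank.

Thus the product induces a nonzero product on $V/(K+kx)$, with values modulo $xV$. Whether $x^2\ne0$ or all squares vanish, this forces $x$ to have rank 2, and so $r=3$.

Suppose $x^2\ne0$. Then $V=K\oplus U$, where $U=\langle x,y\rangle$ and $S^2U\cong\mathfrak m^2/\mathfrak m^3$. Every nonzero $u\in U$ has maximal rank, with $uV=uU$. For $w\in K$, the element $yw=(y+\lambda x)w$ lies in $(y+\lambda x)U$ for all $\lambda$. Hence $yw=0$, and $wU=0$. Therefore $wV\subseteq\bigcap_{u\ne0}uU=0$, and $R$ is planar.

Suppose all squares vanish. Then $\operatorname{char}k=2$, and there is $U=\langle x,y,z\rangle$ with $\bigwedge^2U\cong\mathfrak m^2/\mathfrak m^3$. Again $uV=uU$ for every nonzero $u\in U$. So for $v\in V$, the form $(u',u)\mapsto u'\wedge(uv)\in\bigwedge^3U$ is alternating. It therefore equals $u'\wedge u\wedge u_0$ for some $u_0\in U$. Then $(v-u_0)U=0$, and as before $(v-u_0)V=0$. This is the third alternative. ∎

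### The bound on $g(R)$

Let $R$ be as in Theorem A, or complete and as in Theorem B. We apply Proposition 3.1 repeatedly to reach a quotient $S$ with $g(R)\le\max\{1,g(S)\}$. We treat the three types of Lemma 7.1 in turn.

*Type 1.* The condition passes to quotients. So we reach either $S=k$ or a ring $S$ covered by Proposition 6.1.

*Type 2.* By $(*)$, factoring out socle elements gives a ring $S$ of embedding dimension 2. By Scheja's theorem [Av, 5.3.4], $S$ is Golod or a complete intersection of codimension 2. In the first case the empty sequence is Golod. In the second, either defining equation is a Golod sequence by (1). So $g(S)\le1$.

*Type 3.* Here $\mathfrak m^4=0$ and $\dim\mathfrak m^3\le1$. If $e>3$, choose $w\in(\mathfrak m^3:\mathfrak m)\setminus\mathfrak m^2$. Either $w$ lies in the socle, or $\Phi_{(w)}$ is a single nonzero entry $\ell=\sum\lambda_i\gamma_i$.

In the latter case, (3) gives $\ell^2=\sum_sf_s^{(2)}(\lambda)\chi_s$, where $f_s^{(2)}$ is the quadratic part of $f_s$. This is nonzero because every $x_i^2$ lies in the span of the $f_s^{(2)}$. So $(w)$ is linear in both cases. The quotient is again of type 3, and we reach a ring $S$ of embedding dimension 3.

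The ideal of $S$ contains elements $f_1,f_2,f_3$ whose initial forms are the squares of the variables. They define a complete intersection $S'$ with Hilbert function $(1,3,3,1)$. Thus $S=S'$ or $S=S'/\operatorname{soc}S'$. Let $P$ be the ring defined by $f_1,f_2$. The map $P\to S'$ is Golod by (1).

If $S=S'/\operatorname{soc}S'$, the theorem of Levin and Avramov [LA] gives
$$\mathsf P^S_k=\frac{\mathsf P_k^{S'}}{1-t^2\mathsf P_k^{S'}}=\frac{\mathsf P_k^P}{1-t^2-t^2\mathsf P_k^P}.$$
Since $f_3$ is a minimal generator of $\ker(P\to S)$, the map $\operatorname{Tor}^P(S',k)\to\operatorname{Tor}^P(S,k)$ is injective. So $\mathsf P^P_S=1+t+t\mathsf P^P_k$, and $P\to S$ is Golod by (1). In both cases $(f_1,f_2)$ is a Golod sequence, and $g(S)\le2$.

We conclude that $g(R)\le2$ in all cases. Moreover $g(R)\le1$ if $r\le2$ or $R$ is planar.

### Proof of Theorem B

We may assume that $R$ is complete. By (G2), $g(R)$ general linear combinations of the minimal generators of $I$ form a Golod sequence. If $g(R)\le1$, this sequence is regular.

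If $g(R)=2$, then $e\ge3$ and $R$ has type 1 or 3. The quadratic parts of the elements of $I$ then generate an ideal of height at least $e-1\ge2$ in $\operatorname{gr}Q$. So two general combinations have coprime initial forms, and they form a regular sequence. Levin's criterion finishes the proof. ∎

### Proof of Theorem A

It remains to choose the Golod sequence homogeneous. Each ideal $J$ removed on the way to $S$ has $\mathfrak mJ=J_2$. So if $\dim S_2=3$, every such $J$ lies in the socle, and $R$ is a trivial fiber extension of $S$.

Suppose first that $S$ is planar or falls under Case 2 of Proposition 6.1. Then $\dim S_2=3$, and $S$ has a homogeneous Golod sequence of length at most 1. At each step the module $\operatorname{coker}\Phi_J$ in (5) is free. By (4), (5) and Lemma 2.2, the sequence lifts to a homogeneous Golod sequence of $R$.

In all other cases, we claim that the quadrics among the minimal generators of $I$ form a Golod sequence. Let $\chi^+$ be the variables attached to the generators of degree at least 3. By Lemma 2.2, we must show that $\chi^+$ is regular on $E(\mathfrak m)$.

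We check this first for $S$. In type 3 it follows from Lemma 2.2, since $f_1,f_2$ are quadrics. In Cases 1, 3, 4 and 5, the matrices describing $E'(B)$ and $\Delta$ do not involve $\chi^+$. So $\chi^+$ is regular on both ends of (9), and hence on its middle term.

The property passes from $S$ to $R$ by (4) and (5), because $\chi^+$ occurs neither in the relations of $C$ nor in $\Phi_J$. This proves the claim. By (G2), $g(R)$ general quadrics of $I$ form a Golod sequence. It is regular as in the proof of Theorem B.

Finally, suppose that $R$ is Koszul. If $g(R)\le1$, we obtain a polynomial ring or a quadric hypersurface, since $I$ is generated by quadrics.

Suppose $g(R)=2$. Then $g(S)=2$, so $\dim S_2=3$ and $R$ is a trivial fiber extension of $S$. Hence $S$ is Koszul [AS, §1]. If $S$ is Artinian of embedding dimension 3, it is a complete intersection of three quadrics, which is the stated exception.

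Otherwise $S$ falls under Case 5, or under Case 1 with $\beta$ onto and $\operatorname{length}A\le2$. In both cases $B$ is a $k$-vector space contained in $\mathfrak m^2$, where all notation now refers to $S$.

Since $S$ is Koszul, $\operatorname{Tor}^S(\mathfrak m,k)\to\operatorname{Tor}^S(V,k)$ is injective. Since $\eta_{\mathfrak m}$ is injective, so is $H(\mathfrak mD)\to H(V\otimes D)$. Hence $H(BX_0G)\to H(\mathfrak mD)$ is zero, which means $\ker\Delta=0$. Now (9) gives $g(S)\le1$, a contradiction. ∎

### Proof of Corollary D

Replace $R$ by the completion of $R[X]_{\mathfrak mR[X]}$. This preserves the hypotheses and all Poincaré series. Theorem B and Levin's theorem [AKM, 5.18] give the first assertion.

For the second, let $\bar R$ be the quotient of $R$ by a minimal reduction of $\mathfrak m$. Then $\bar{\mathfrak m}^2$ has length at most 3. So $\mu(\bar{\mathfrak m}^2)\le2$ or $\bar{\mathfrak m}^3=0$, and $\bar R$ is good. A sufficiently high syzygy of any finitely generated $R$-module is zero or maximal Cohen–Macaulay. Its Poincaré series therefore equals that of its reduction over $\bar R$. ∎

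**Remark 7.2.** Let $R$ be planar with $\operatorname{gr}R$ quadratic, so that $\operatorname{gr}R$ is a trivial fiber extension of $k[x,y]$. To verify $(*)$, assume $R$ complete and choose a prime $\mathfrak p$ with $\dim R/\mathfrak p=2$. The kernel of $\operatorname{gr}R\to\operatorname{gr}(R/\mathfrak p)$ is concentrated in degree 1. So $\mathfrak p\cap\mathfrak m^2=0$, and $\mathfrak p\subseteq\operatorname{soc}R$. The complete domain $R/\mathfrak p$ has multiplicity one, so it is regular by Nagata's theorem. Hence $\mathfrak p+\mathfrak m^2$ has codimension 2 in $\mathfrak m$, which gives $(*)$.

## 8. Proof of Theorem C

Let $P\to R$ be a Golod surjection from a complete intersection, and suppose it is not an isomorphism. Betti numbers over $P$ grow at most polynomially. So
$$h(t)=1-t(\mathsf P^P_R(t)-1)=\mathsf P_k^P(t)/\mathsf P^R_k(t)$$
converges on $(0,1)$. Since $\operatorname{Tor}_1^P(R,k)\ne0$, on this interval we have
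$$h(t)\le1-t^2,\qquad h'(t)\le-2t.\tag{12}$$

**The codimension bound.** Take $R=k[x,y,z]/(x^2,y^2,z^2)$, so that $h=(1-t)^3\mathsf P^P_k$. If $\operatorname{codim}P\le1$, then $h$ vanishes to order at least 2 at $t=1$. This contradicts (12).

**The planar example.** Let $W=\langle w_1,w_2,w_3\rangle_k$ and
$$R=k[x,y]/(x,y)^6\ \oplus\ W.$$
Set $xW=yW=0$, and let the six products $w_iw_j$ $(i\le j)$ be the six monomials of degree 5 in $x,y$. This defines a commutative local algebra of length 24, with $\mathfrak m^2=(x^2,xy,y^2)$.

Put $\mathfrak a=(x,y)$, $\sigma=\mathfrak a^5$ and $J=W\oplus\sigma$. Then $\mathfrak aJ=0$ and $J^2=\sigma$. Let $F$ be the minimal Tate resolution of $k$ over $R$. We prove by induction on $i\ge-1$ that
$$\sigma F_i\subseteq\partial(JF_{i+1})\quad\text{and}\quad\sigma F_i\subseteq\partial(\mathfrak aF_{i+1}).\tag{13}$$

The case $i=-1$ is trivial. Let $u\in F_i$ and $w,w'\in W$. Since $\partial(wu)\in\sigma F_{i-1}$, there is $u'\in\mathfrak aF_i$ with $\partial u'=\partial(wu)$. The cycle $wu-u'\in\mathfrak mF_i$ is a boundary $\partial v$. Then $w'wu=\partial(w'v)$, which proves the first inclusion.

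For the second inclusion, repeat the argument with $\mathfrak a$ and $J$ interchanged. Replace $w$ by a monomial of degree 4 in $x,y$, and $w'$ by $x$ or $y$.

For $i\ge0$, the connecting map identifies $H_{i+1}(F/\sigma F)$ with $\sigma F_i$. By (13), every homology class of positive degree has a representative in $J(F/\sigma F)$. This ideal has square zero and lies in $\mathfrak m(F/\sigma F)$. The representatives therefore define a trivial Massey operation, so $R\to R/\sigma$ is Golod [RS, 1.1]. As $\mathsf P^R_{R/\sigma}=1+6t\mathsf P_k^R$, formula (1) gives
$$1/\mathsf P_k^R=1/\mathsf P_k^{R/\sigma}+6t^2.$$

The ring $R/\sigma$ is the fiber product of $k\ltimes W$ and the Golod ring $k[x,y]/(x,y)^5$. The formula $1/\mathsf P_k^{S\times_kS'}=1/\mathsf P_k^S+1/\mathsf P_k^{S'}-1$ of [DK] now yields
$$\frac1{\mathsf P^R_k(t)}=\frac{1-6t^2-5t^3}{(1+t)^2}-3t+6t^2 .$$
Its value at $t=1$ is $1/2$.

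The ring $R$ is not a complete intersection, since its socle contains $\sigma$. If it were a Golod quotient of one, then (12) and $\mathsf P^P_k(t)\ge1$ would give $1/\mathsf P^R_k(t)\le1-t^2$ on $(0,1)$. Letting $t\to1$ gives a contradiction. ∎

This obstruction depends only on $\mathsf P_k^R$. It therefore persists under every flat local extension $R\to R'$ for which $\mathfrak mR'$ is the maximal ideal.

## References

- **[AS]** R. Ahangari Maleki, L. M. Şega, *The absolutely Koszul and Backelin–Roos properties for spaces of quadrics of small codimension*, J. Algebra 551 (2020), 232–284.
- **[Av]** L. L. Avramov, *Infinite free resolutions*, in Six Lectures on Commutative Algebra, Birkhäuser, 1998.
- **[AKM]** L. L. Avramov, A. R. Kustin, M. Miller, *Poincaré series of modules over local rings of small embedding codepth or small linking number*, J. Algebra 118 (1988).
- **[C+]** A. Croll et al., *Detecting Koszulness and related homological properties from the algebra structure of Koszul homology*, Nagoya Math. J. 238 (2020).
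- **[DK]** A. Dress, H. Krämer, *Bettireihen von Faserprodukten lokaler Ringe*, Math. Ann. 215 (1975).
- **[G]** A. Gupta, *A criterion for modules over Gorenstein local rings to have rational Poincaré series*, arXiv:2603.03858.
- **[GS]** A. Gupta, S. Shekhar, *A study of good and bad Artinian Gorenstein local rings*, arXiv:1707.04056.
- **[L]** G. Levin, *Modules and Golod homomorphisms*, J. Pure Appl. Algebra 38 (1985).
- **[LA]** G. Levin, L. L. Avramov, *Factoring out the socle of a Gorenstein ring*, J. Algebra 55 (1978).
- **[R]** J.-E. Roos, *Good and bad Koszul algebras and their Hochschild homology connection*, J. Pure Appl. Algebra 201 (2005).
- **[RS]** M. E. Rossi, L. M. Şega, *Poincaré series of modules over compressed Gorenstein local rings*, Adv. Math. 259 (2014).
- **[S]** G. Sjödin, *A set of generators for $\operatorname{Ext}_R(k,k)$*, Math. Scand. 38 (1976).
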